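\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\qa}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Polynomial analogues in four and more colors]
{Polynomial analogues of G\"ollnitz's theorem and Jacobi's triple product in four and more colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alladi and Berkovich derived polynomial analogues of the identities of Jacobi and Lebesgue from a weighted partition identity in three colors. We extend that identity to any number $n$ of colors. The weights are unique, and their generating functions are rational exactly when $n\le4$. For four colors, each coefficient factors into two single sums of $q$-binomial coefficients. This yields the bounded four parameter key identity asked for by Alladi, Andrews and Berkovich, and it adds a free parameter to the analogues of Jacobi's and Lebesgue's identities.
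\end{abstract}

\maketitle

\section{Introduction}

One form of Jacobi's triple product identity is
\[
\sum_{r\ge0}q^{T_r}\frac{z^{-r}+z^{r+1}}{1+z}=(-qz,-q/z,q)_\infty .
\]
Here $T_r=r(r+1)/2$, $(a)_m=(a;q)_m=\prod_{s=0}^{m-1}(1-aq^s)$ and $(a,b,\dots)_m=(a)_m(b)_m\cdots$. Let $\qb Lm=(q)_L/((q)_m(q)_{L-m})$ for $0\le m\le L$, and $\qb Lm=0$ otherwise. Alladi and Berkovich \cite{AB} showed that the partial sums satisfy
\begin{equation}\label{jac}
\sum_{r=0}^Lq^{T_r}\frac{z^{-r}+z^{r+1}}{1+z}
=\sum_{i,j,k\ge0}(-1)^kz^{i-j}q^{T_i+T_j+T_k}\qb{L-i}j\qb{L-j}k\qb{L-k}i .
\end{equation}
This and a polynomial analogue of Lebesgue's identity are special cases of one identity with three parameters, which we now recall.

Let $\D_L$ be the set of partitions into distinct parts $\le L$. A \emph{chain} of such a partition is a maximal run of consecutive parts. Given two series
\[
W(t)=\sum_{r\ge0}\omega_rt^r,\qquad W_*(t)=\sum_{r\ge0}\omega^*_rt^r,\qquad \omega_0=\omega_0^*=1,
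\]
a chain of length $r$ receives the weight $\omega_r^*$ if it contains $1$, and $\omega_r$ otherwise. The weight $\omega(\pi)$ is the product of the weights of the chains of $\pi$. Theorem~4 of \cite{AB} says that for
\[
W=\frac{(1+ABt)(1+ACt)(1+BCt)}{(1-At)(1-Bt)(1-Ct)},\qquad
W_*=\frac{1+ABCt^2}{(1-At)(1-Bt)(1-Ct)}
\]
one has
\begin{equation}\label{three}
\sum_{\pi\in\D_L}\omega(\pi)q^{|\pi|}
=\sum_{i,j,k\ge0}q^{T_i+T_j+T_k}A^iB^jC^k\qb{L-i}j\qb{L-j}k\qb{L-k}i .
\end{equation}

Identity \eqref{three} expresses the bounded version \cite{AB0} of the three-color G\"ollnitz theorem of Alladi, Andrews and Gordon \cite{AAG}. Berkovich and Riese \cite{BR} allowed three different bounds in the underlying key identity, and Warnaar \cite{W} gave a short proof and two deformations of \eqref{jac}. These results all concern three colors. Alladi, Andrews and Berkovich \cite{AAB} proved an unbounded key identity in four colors, and in \cite[\S4]{AAB0} they asked whether it has a bounded version. Konan \cite{K1,K2} then found a bijective G\"ollnitz theorem in any number of colors, again without a bound on the parts.

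We extend \eqref{three} to every number of colors. For four colors the result is completely explicit. Let $e_r$ be the elementary symmetric functions of $(A_1,A_2,A_3,A_4)=(A,B,C,D)$, and put
\begin{equation}\label{weights}
\begin{gathered}
W=\frac{P}{\Delta\prod_a(1-A_at)},\qquad W_*=\frac{N}{\Delta\prod_a(1-A_at)},\\
P=\prod_{a<b}(1+A_aA_bt),\qquad \Delta=(1-e_4t^2)(1-qe_4t^2),\\
N=1+(e_3-e_4)t^2+e_4(e_1-1)t^3+e_4^2t^5 .
\end{gathered}
\end{equation}
We will prove that, with these weights,
\begin{equation}\label{four}
\sum_{\pi\in\D_L}\omega(\pi)q^{|\pi|}
=\sum_{i,j,k,l\ge0}q^{T_i+T_j+T_k+T_l}A^iB^jC^kD^l\,U_L(i,j;k,l)\,U_L(l,k;i,j),
\end{equation}
where
\begin{equation}\label{U}
U_L(i,j;k,l)=\sum_{r\ge0}q^{r(r+k-j)}\qb{L-k-l}r\qb k{j-r}\qb{L-k-r}i .
\end{equation}
Since $U_L(i,j;k,0)=\qb{L-k}i\qb{L-i}j$ and $U_L(0,k;i,j)=\qb{L-j}k$ for $i+j\le L$, the case $D=0$ is \eqref{three}, term by term. As $L\to\infty$, $U_L(i,j;k,l)$ tends to $1/((q)_i(q)_j)$, so \eqref{four} is a polynomial analogue of $(-Aq,-Bq,-Cq,-Dq)_\infty$.

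In \S2 we find the generating function $Z_L$ of Konan's partitions with parts $\le L$, for any number $n$ of colors. In \S3 we show that $Z_L$ is a weighted sum over $\D_L$ in exactly one way, and that the weights cease to be rational at $n=5$. Identity \eqref{four} is proved in \S4. It gives the bounded four parameter key identity in \S5 and the extended Jacobi and Lebesgue analogues in \S6. Open questions are collected in \S7, and two computations are left to the Appendix.

Throughout, $[t^r]f$ is the coefficient of $t^r$ in $f$, and $\qa Km=(q^K)_m/(q)_m$ for $m\ge0$, with $\qa K{-1}=0$. We need Euler's expansions
\begin{equation}\label{euler}
(-x)_K=\sum_mq^{T_m-m}\qb Kmx^m,\qquad \frac1{(x)_K}=\sum_m\qa Kmx^m,
\end{equation}
whose limits define $(x)_\infty^{\pm1}$ as power series in $x$. We also need two forms of the $q$-Chu--Vandermonde sum \cite{GR}:
\begin{gather}
\sum_rq^{r(r+k-j)}\qb Mr\qb k{j-r}=\qb{M+k}j,\label{cv1}\\
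\sum_s(-1)^sq^{T_s+s(M-r-i)}\qb rs\qb{M-s}{i-s}=\qb{M-r}i\qquad(0\le r,i\le M).\label{cv2}
\end{gather}

\section{G\"ollnitz's theorem in $n$ colors with bounded parts}

Take $n$ primary colors $A_a$ and the secondary colors $A_aA_b$, $a<b$, ordered by
\[
A_1A_2<\dots<A_1A_n<A_1<A_2A_3<\dots<A_2A_n<A_2<\dots<A_{n-1}<A_n .
\]
Colored parts are ordered by $\prec$, first by size and then by color. Adding an integer to a part leaves its color unchanged. A part $\mu$ of size $|\mu|$ is counted with $q^{|\mu|}$ times its color.

Let $\mathcal O$ be the set of sequences $\lambda_1\succ\lambda_2\succ\cdots$ of finitely many positive parts in primary colors. Two adjacent primary parts $\mu\succ\mu'$ are \emph{troublesome} if $\mu\prec\mu'+1$. Adapting an algorithm of Bressoud \cite{Br}, Konan \cite[\S3]{K2} defines a map $\Phi$ on $\mathcal O$ by repeating the following round as long as possible. Replace the first troublesome pair by its sum $\nu$, colored by the product of the two colors. Then, as long as $\nu$ is directly preceded by a primary part $\mu\prec\nu+1$, let it \emph{cross} $\mu$, that is, replace $(\mu,\nu)$ by $(\nu+1,\mu-1)$.

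The main theorem of \cite{K2} states that $\Phi$ is a weight-preserving bijection from $\mathcal O$ onto a set $\mathcal E$ of partitions (denoted $\mathcal E_1$ there), which is described by difference conditions and forbidden patterns. We use only this fact, and the fact that the sizes in a member of $\mathcal E$ weakly decrease. For $n=3$, $\mathcal E$ is the set of Type--1 partitions of \cite{AAG,AB}.

\begin{thm}\label{t1}
For all $n\ge1$ and $L\ge0$, the generating function of the partitions in $\mathcal E$ with all parts of size $\le L$ is
\begin{equation}\label{Z}
Z_L=\sum_{\substack{m,d\ge0,\ \epsilon\in\{0,1\}\\ 2m+d+\epsilon=L}}
q^{T_d+d(m+\epsilon)}\,[t^d]\prod_{a=1}^n\frac{(-qA_a)_m}{(tA_a)_{m+1}} .
\end{equation}
\end{thm}

We first locate the largest part of $\Phi(\lambda)$. Let $f(m)$ be $2m$ plus the number of parts of $\lambda$ of size $>m$. Let $m_0\ge0$ be least such that the parts of size $>m_0$ contain no troublesome pair.

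\begin{lem}\label{l1}
For nonempty $\lambda\in\mathcal O$, the largest part of $\Phi(\lambda)$ has size $\max(|\lambda_1|,f(m_0))$.
\end{lem}

If $\lambda$ has no troublesome pair, then $\Phi(\lambda)=\lambda$ and $f(0)\le|\lambda_1|$. Otherwise let the first such pair have sizes $r\ge r'$ and be preceded by $s$ parts. Then $m_0=r'$, and in both cases $r=r'$ and $r=r'+1$ we have $f(m_0)=r+r'+s$.

If the new secondary part crosses all $s$ parts, it arrives in first place with size $r+r'+s\ge|\lambda_1|$. If it stops behind $\lambda_i$, then $|\lambda_i|\ge r+r'+s-i+1$, and hence $|\lambda_1|\ge r+r'+s$. Later rounds act only to the right of this secondary part, so the first entry does not change again. This proves the lemma.

For $m\ge m_0$, the difference $f(m+1)-f(m)$ is $1$ if there is a part of size $m+1$, and $2$ if there is none. So $f(m_0)\le L$ if and only if some $m\ge m_0$ satisfies $f(m)\le L<f(m+1)$, and this $m$ is unique. Write $f(m)=L-\epsilon$. Either $\epsilon=0$, or $\epsilon=1$ and no part has size $m+1$.

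Thus the $\lambda$ to be counted split into disjoint classes indexed by $(m,\epsilon)$. In such a class the parts of size $\le m$ are arbitrary and contribute $\prod_a(-qA_a)_m$. There are $d=L-2m-\epsilon$ further parts, with sizes in $[m+\epsilon+1,L]$ and no troublesome pair. Subtracting $m+\epsilon+1,\dots,m+\epsilon+d$ from them in increasing order leaves an arbitrary multiset of $d$ primary parts with sizes in $[0,m]$. This gives \eqref{Z} and proves Theorem~\ref{t1}.

The polynomial $Z_L$ is symmetric in the $A_a$ and tends to $\prod_a(-qA_a)_\infty$. It equals $(-qA_1)_L$ for $n=1$. Its total degree in any two of the $A_a$ is at most $2m+d\le L$. Since $T_L=T_d+d(2m+\epsilon)+T_{2m+\epsilon}$, formula \eqref{Z} is equivalent to
\begin{equation}\label{G}
\G(t):=\sum_{L\ge0}q^{-T_L}Z_Lt^L
=\sum_{m\ge0}\bigl(q^{-T_{2m}}t^{2m}+q^{-T_{2m+1}}t^{2m+1}\bigr)
\prod_{a=1}^n\frac{(-qA_a)_m}{(q^{-m}tA_a)_{m+1}} .
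\end{equation}

\section{Theorem \ref{t1} as a weighted partition identity}

We look for chain weights such that
\begin{equation}\label{wt}
\sum_{\pi\in\D_L}\omega(\pi)q^{|\pi|}=Z_L\qquad\text{for all }L\ge0 .
\end{equation}
If $\pi\in\D_L$ ends in a run $L-r+1,\dots,L$ of exact length $r$, where $0\le r<L$, then its other parts form an arbitrary member of $\D_{L-r-1}$. Hence \eqref{wt} is equivalent to
\begin{equation}\label{rec}
\G(t)=W_*(t)+\frac tq\,W(t)\,\G(t/q).
\end{equation}
Also, subtracting $1,2,\dots,r$ from the $r$ parts of $\pi$ turns its chains into blocks of equal parts, so
\begin{equation}\label{sub}
\sum_{\pi\in\D_L}\omega(\pi)q^{|\pi|}=\sum_{r=0}^Lq^{T_r}\,[t^r]\,W_*(t)\prod_{s=1}^{L-r}W(q^st).
\end{equation}

Any $W$ satisfies \eqref{rec} with a suitable $W_*$, so some restriction is needed. If the weight of a chain counts colorings of its parts, then each monomial in the $A_a$ occurs for only finitely many lengths. We therefore call $(W,W_*)$ \emph{admissible} if both series lie in the ring
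\[
\R=\mathbb Q(q)[t][[A_1,\dots,A_n]] .
\]

Regard the secondary colors as the chords $\gamma=ab$ of a convex $n$-gon, and put
\[
J(x)=\sum_{(m_\gamma)}q^{\mathrm{cr}(m)}\prod_\gamma\frac{(-x_\gamma)^{m_\gamma}}{(q)_{m_\gamma}},
\qquad \mathrm{cr}(m)=\sum_{a<b<c<d}m_{ac}m_{bd},
\]
where the $m_\gamma$ run over the nonnegative integers.

\begin{thm}\label{t2}
For every $n\ge1$ exactly one admissible pair $(W,W_*)$ satisfies \eqref{wt}. It is given by
\begin{equation}\label{W}
W(t)=\frac{J(qx)}{J(x)}\prod_{a=1}^n\frac1{1-A_at},\qquad x_{ab}=tA_aA_b,
\end{equation}
and $W_*(t)=\G(t)-tq^{-1}W(t)\G(t/q)$. Each $\omega_r$ is a polynomial in $q,A_1,\dots,A_n$ with nonnegative integer coefficients. The series $W$ is a rational function of $t$ if and only if $n\le4$.
\end{thm}

The series $J$ is a form of the generating function for integrals of products of $q$-Hermite polynomials studied by Ismail, Stanton and Viennot \cite{ISV}, and our treatment of $J(qx)/J(x)$ follows an idea of Reineke \cite{Re}. We prove what we need directly.

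Let $\eta_a$ be the substitution $A_a\to qA_a$, and put
\[
\nabla_a=A_a^{-1}\bigl((1+qA_a)(1-qtA_a)\eta_a-1+qtA_a^2\bigr).
\]
For $f=\sum f_kA_a^k$ we have
\begin{equation}\label{nab}
[A_a^k]\nabla_af=(q^{k+1}-1)f_{k+1}+q^{k+1}(1-t)f_k+qt(1-q^k)f_{k-1}.
\end{equation}
The operator $\nabla_a$ multiplies the $m$th term of \eqref{G} by $q^{m+1}-tq^{-m}$, whatever $a$ is. Therefore
\begin{equation}\label{eq}
\nabla_1\G=\nabla_2\G=\dots=\nabla_n\G .
\end{equation}

\begin{lem}\label{l2}
Let $\theta(t)=\sum_{L\ge0}q^{-T_L}t^L$ and $\Pi(t)=J(qx)\prod_a(-qA_a,qtA_a)_\infty$, with $x_{ab}=tA_aA_b$. Then $\G-\theta\Pi\in\R$.
\end{lem}

Suppose first that $n=1$. From $\theta(qt)=1+t\theta(t)$ we see that $\theta(q^rt)-q^{T_r-r}t^r\theta(t)$ is a polynomial in $t$. Since $Z_L=(-qA_1)_\infty\sum_r(-qA_1)^rq^{Lr}/(q)_r$, it follows that, modulo $\R$,
\[
\G=(-qA_1)_\infty\sum_r\frac{(-qA_1)^r}{(q)_r}\,\theta(q^rt)\equiv\theta(t)\,(-qA_1,qtA_1)_\infty .
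\]

For general $n$ we claim that $\Pi$ also satisfies \eqref{eq}. Let $\eta_\gamma$ be the substitution $x_\gamma\to qx_\gamma$, let $\eta_S=\prod_{\gamma\in S}\eta_\gamma$, and let $\gamma^\times$ be the set of chords crossing $\gamma$. Comparing coefficients gives
\begin{equation}\label{J}
(\eta_\gamma-1)J=x_\gamma\,\eta_{\gamma^\times}J .
\end{equation}
After cancelling the infinite products in $\Pi$, the claim is that $A_a^{-1}(\eta_a-1+qtA_a^2)J$ does not depend on $a$ when $x_{ab}=qtA_aA_b$. Since $J$ is invariant under rotation of the polygon, it suffices to compare $a=1$ with $a=2$.

Put $\eta_a'=\prod_{b\ge3}\eta_{ab}$ for $a=1,2$. Telescope $\eta_1'-1$ in increasing order of $b$ and $\eta_2'-1$ in decreasing order, and apply \eqref{J}. In both cases the result is
\[
(\eta_a'-1)J=\sum_{b\ge3}x_{ab}\,\eta_{S_b}J,
\]
with the same set $S_b=\{1c:3\le c<b\}\cup\{2d:d>b\}\cup\{cd:3\le c<b<d\}$. The chord $12$ crosses no other, so $\eta_{12}J=(1+x_{12})J$. Hence for $a=1,2$,
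\[
A_a^{-1}(\eta_a-1+qtA_a^2)J=qt(1+x_{12})\sum_{b\ge3}A_b\,\eta_{S_b}J+qt(A_1+A_2)J ,
\]
which proves the claim.

Thus $H=\G-\theta\Pi$ satisfies \eqref{eq}. By \eqref{nab}, the equation $\nabla_aH=\nabla_1H$ expresses any coefficient of $H$ that involves $A_a$, $a\ge2$, as a $\mathbb Q(q)[t]$-linear combination of coefficients of lower total degree in $A_2,\dots,A_n$. Induction and the case $n=1$ now give Lemma~\ref{l2}.

We turn to Theorem~\ref{t2}. Let $W\in\R$. By Lemma~\ref{l2} and $tq^{-1}\theta(t/q)=\theta(t)-1$,
\[
\G(t)-\frac tqW(t)\G(t/q)\equiv\theta(t)\bigl(\Pi(t)-W(t)\Pi(t/q)\bigr)\pmod\R .
\]
The numbers $q^{-T_L}$ satisfy no linear recurrence with constant coefficients in $\mathbb Q(q)$, so $\theta$ is not rational. Hence the left side lies in $\R$ if and only if $W=\Pi(t)/\Pi(t/q)$, which is \eqref{W}. In view of \eqref{rec}, this proves existence and uniqueness.

Next let $Y_\gamma=\eta_\gamma J/J$. For a set $S=\{\gamma_1,\gamma_2,\dots\}$ of chords,
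\[
\eta_SJ/J=Y_{\gamma_1}\cdot(\eta_{\gamma_1}Y_{\gamma_2})\cdot(\eta_{\gamma_1}\eta_{\gamma_2}Y_{\gamma_3})\cdots,
\]
while \eqref{J} says that $Y_\gamma=1+x_\gamma\,\eta_{\gamma^\times}J/J$. By induction on the degree in $x$, the coefficients of every $Y_\gamma$ lie in $\mathbb N[q]$. The same then holds for $J(qx)/J(x)$, and for $W$.

At $q=1$ these relations become $J(qx)/J(x)=\prod_\gamma Y_\gamma$ and $Y_\gamma=1+x_\gamma\prod_{\delta\in\gamma^\times}Y_\delta$. For $n\ge5$, set $A_1=\dots=A_5=1$ and the other $A_a$ to $0$. Each side of the pentagon has $Y=1+t$. Each diagonal crosses two others, so it has $Y=1+tY^2$. Therefore $W$ specializes to
\[
\Bigl(\frac{1+t}{1-t}\Bigr)^5\Bigl(\frac{1-\sqrt{1-4t}}{2t}\Bigr)^5,
\]
which is not rational. Rationality of $W$ is equivalent to the vanishing of all large Hankel determinants of the $\omega_r$, so it would survive this specialization. Hence $W$ is not rational for $n\ge5$. Rationality for $n\le4$ follows from \eqref{Z4} below, which completes the proof of Theorem~\ref{t2}.

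\section{Four colors}

\begin{thm}\label{t3}
For $n=4$ the weights of Theorem~\ref{t2} are \eqref{weights}, and \eqref{four} holds for all $L\ge0$, both sides being equal to $Z_L$.
\end{thm}

\subsection*{The left side}
The pair \eqref{weights} is admissible, so we must verify \eqref{rec}. Put $E(u)=\prod_a(1+A_au)$, and let $\sigma$ be the substitution $t\to t/q^2$, $A_a\to qA_a$ for all $a$. It fixes $P$ and $\Delta$ and sends $E(-t)$ to $E(-t/q)$. Separating the term $m=0$ in \eqref{G} gives
\[
E(-t)\,\G(t)=1+t/q+q^{-3}t^2E(q)\,\sigma\G(t).
\]
Using this at $t$ and at $t/q$, we find that $\Omega=\G(t)-tq^{-1}W(t)\G(t/q)$ satisfies
\begin{equation}\label{Om}
E(-t)\,\Omega=1+\frac tq-\frac{t(1+t/q^2)P}{q\,\Delta\,E(-t/q)}+q^{-3}t^2E(q)\,\sigma\Omega .
\end{equation}
This equation has only one solution in power series in $t$, so it is enough to show that $W_*=N/(\Delta E(-t))$ solves it. Observe that
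\[
(1+t/q)\Delta-N=\frac tq\,\sigma M,\qquad M=1-(e_3+e_4)t-e_4(1+e_1)t^2+e_4^2t^3 .
\]
Substitute $W_*$ for $\Omega$ in \eqref{Om} and multiply by $\Delta E(-t/q)$. What remains is $t/q$ times the image under $\sigma$ of
\begin{equation}\label{poly}
M\,E(-t)+t\,E(1)\,N=(1+t)P,
\end{equation}
which is checked in the Appendix. Thus \eqref{rec} holds, and by \eqref{sub},
\begin{equation}\label{Z4}
Z_L=\sum_{r=0}^Lq^{T_r}\,[t^r]\,
\frac{N\prod_{a<b}(-qA_aA_bt)_{L-r}}{(e_4t^2)_{2L-2r+2}\prod_a(A_at)_{L-r+1}} .
\end{equation}

\subsection*{The right side}
Write the coefficient of $A^iB^jC^kD^l$ in $Z_L$ as $q^{T_i+T_j+T_k+T_l}p_L(i,j,k,l)$. Call $(i,j,k,l;L)$ \emph{allowed} if $i,j,k,l\ge0$ and the sum of any two of them is at most $L$. By \S2, $p_L$ is symmetric and vanishes at points that are not allowed. Define $R_L(i,j,k,l)$ to be $0$ at such points, and $\rho\,\varphi^2$ at allowed points, where
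\begin{gather*}
\rho=\frac{(q)_{L-i-j}\,(q)_{L-k}^2\,(q)_{L-l}^2}
{(q)_i(q)_j(q)_k(q)_l(q)_{L-i-k}(q)_{L-i-l}(q)_{L-j-k}(q)_{L-j-l}(q)_{L-k-l}},\\
\varphi=\varphi_L(i,j)=\sum_{s=0}^j\frac{(q^{-i},q^{-j},q^{k+l-L})_s}{(q,q^{k-L},q^{l-L})_s}\,q^s .
\end{gather*}

\begin{lem}\label{l3}
We have $p_L(i,j,k,l)=R_L(i,j,k,l)$.
\end{lem}

Fix $k$ and $l$ and drop them from the notation. Put
\begin{multline*}
X_1[p]=q^ip_L(i,j)-q^i(1-q^{i+1})p_L(i+1,j)\\
-q^{L+i}p_{L-1}(i,j)+q^{L-i}(1-q^i)p_{L-1}(i-1,j),
\end{multline*}
and define $X_2[p]$ in the same way, with the second argument $j$ in the role of $i$. By \eqref{nab} and \eqref{eq}, $X_1[p]=X_2[p]$. In the Appendix we show that
\begin{equation}\label{XR}
X_1[R]=X_2[R]\qquad\text{whenever }(i,j+1,k,l;L)\text{ is allowed}.
\end{equation}
This relation determines the value at $(i,j+1)$ from values with smaller second argument. So, for given $k$ and $l$, if $p=R$ for $j=0$, then $p=R$ for all $j$.

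For $l=0$ the sum $\varphi$ is evaluated by \eqref{cv2}, and at allowed points we get
\[
R_L(i,j,k,0)=R_L(i,0,j,k)=
\frac{(q)_{L-i}(q)_{L-j}(q)_{L-k}}{(q)_i(q)_j(q)_k(q)_{L-i-j}(q)_{L-i-k}(q)_{L-j-k}} .
\]
Now $p=R$ at $(i,0,0,0)$, where both equal $\qb Li$. Using alternately the recurrence and the symmetry of $p$, we obtain equality at $(i,j,0,0)$, $(i,0,k,0)$, $(i,j,k,0)$, $(i,0,k,l)$, and finally at $(i,j,k,l)$. This proves the lemma.

It remains to bring in $U_L$. By \eqref{U}, the product $U_L(i,j;k,l)U_L(l,k;i,j)$ vanishes at points that are not allowed. At an allowed point, expand the last factor in \eqref{U} by \eqref{cv2} and then sum over $r$ by \eqref{cv1}. This gives
\begin{align*}
U_L(i,j;k,l)&=\sum_s(-1)^sq^{T_s+s(L-i-j)}\qb{L-k-l}s\qb{L-k-s}{i-s}\qb{L-l-s}{j-s}\\
&=\qb{L-k}i\qb{L-l}j\,\varphi .
\end{align*}
So Lemma~\ref{l3} reads
\[
p_L(i,j,k,l)=\frac{(q)_i(q)_j(q)_{L-i-j}(q)_{L-i-k}(q)_{L-j-l}}{(q)_k(q)_l(q)_{L-k-l}(q)_{L-i-l}(q)_{L-j-k}}\;U_L(i,j;k,l)^2 .
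\]
Replacing $(i,j,k,l)$ by $(l,k,i,j)$ fixes the left side and inverts the fraction. Multiplying the two equations gives $p_L^2=U_L(i,j;k,l)^2\,U_L(l,k;i,j)^2$. Since $p_L$ and $U_L$ have nonnegative coefficients, we may take square roots, and Theorem~\ref{t3} follows.

\section{The bounded four parameter key identity}

As in \cite{AAB}, let $a,b,c,d,ab,\dots,cd,Q$ be eleven nonnegative integers, where $ab$ is a single symbol. Let $\tau$ be the sum of the first ten. The \emph{constraints} are
\begin{align*}
i&=a+ab+ac+ad+Q,& j&=b+ab+bc+bd+Q,\\
k&=c+ac+bc+cd+Q,& l&=d+ad+bd+cd+Q.
\end{align*}
The polynomial $N$ can be written as
\begin{multline*}
N=At(1+BCt)(1+BDt)(1+CDt)\\
+(1-At)(1-e_4t^2)\bigl\{Bt(1+CDt)+(1-Bt)\bigr\}.
\end{multline*}
In particular, $W_*$ has nonnegative coefficients for $n\le4$. Insert this expression in \eqref{Z4} and expand by \eqref{euler}, with $r=\tau+2Q$. Theorem~\ref{t3} becomes the following identity.

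\begin{crl}\label{c1}
With $K=L-\tau-2Q$, we have
\begin{align}
&\sum_{\substack{\mathrm{constraints}\\K\ge0}}
q^{T_{\tau+2Q}+T_{ab}+\dots+T_{cd}-bc-bd-cd}
\qa{K+1}c\qa{K+1}d\qb K{ab}\qb K{ac}\qb K{ad}\notag\\
&\quad\times\biggl\{\qa{K+1}{a-1}\qa{K+1}b\qb{K+1}{bc}\qb{K+1}{bd}\qb{K+1}{cd}\qa{2K+2}Q\notag\\
&\qquad+q^{a+bc+bd+Q}\qa Ka\qb K{bc}\qb K{bd}\qa{2K+1}Q\notag\\
&\qquad\qquad\times\biggl(\qa{K+1}{b-1}\qb{K+1}{cd}+q^{b+cd}\qa Kb\qb K{cd}\biggr)\biggr\}\notag\\
&=q^{T_i+T_j+T_k+T_l}\,U_L(i,j;k,l)\,U_L(l,k;i,j).\label{key}
\end{align}
\end{crl}

As $L\to\infty$, \eqref{key} tends term by term to the key identity \cite[(1.7)]{AAB}, because $T_{\tau+2Q}=T_\tau+4T_{Q-1}+3Q+2Q\tau$. This answers the question of \cite[\S4]{AAB0}. It also reproves the unbounded identity without the ${}_6\psi_6$ summation.

The partitions of \cite{AAB} have $\tau$ parts in primary or secondary colors, the latter of size $\ge2$, and $Q$ parts in the quaternary color $ABCD$. The $\tau$ nonquaternary parts have distinct sizes. Two of them may differ by $1$ only if they have the same primary color or the larger has the higher color. Quaternary parts differ by at least $4$. The least of them is at least $3+2\tau$ if $1$ occurs in color $A$, and at least $4+2\tau$ otherwise.

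\begin{crl}\label{c2}
Those partitions of this kind whose quaternary parts are $\le2L$ and whose other parts are $\le L-2Q$ have the generating function \eqref{four}.
\end{crl}

To see this we follow \cite[\S4]{AAB} and keep track of the bounds. Subtract $1,\dots,\tau$ from the nonquaternary parts and $3+2\tau,\,7+2\tau,\dots$ from the quaternary parts. This removes $T_{\tau+2Q}$ in total. The bounds force $K\ge0$, and the new parts lie in $[0,K]$ and $[0,2K+1]$ respectively. The colors are now independent, parts of one secondary color are distinct, and $0$ does not occur in the colors $AB$, $AC$, $AD$. There are three cases.
\begin{itemize}
\item If $1$ had color $A$, then $0$ must occur in color $A$.
\item If $1$ had color $B$, then $0$ must occur in color $B$, and it is excluded from $A$, $BC$, $BD$ and $ABCD$.
\item Otherwise $0$ is excluded from these four colors and from $B$ and $CD$.
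\end{itemize}
These cases give the three terms in the braces of \eqref{key}.

\section{Extended analogues of the identities of Jacobi and Lebesgue}

Take $A=z$, $B=1/z$, $C=-1$ and leave $D$ free. Then \eqref{weights} simplifies to
\[
W=\frac{(1+Dzt)(1+Dt/z)}{(1+Dt^2)(1+qDt^2)},\quad
W_*=\frac1{1+qDt^2}\Bigl(\frac{1-t}{(1-zt)(1-t/z)}+\frac{Dt}{(1-Dt)(1+Dt^2)}\Bigr).
\]
By Theorem~\ref{t3} and \eqref{sub},
\begin{multline}\label{jac4}
\sum_{r=0}^Lq^{T_r}[t^r]\Bigl(\frac{1-t}{(1-zt)(1-t/z)}+\frac{Dt}{(1-Dt)(1+Dt^2)}\Bigr)
\frac{(-qDzt,-qDt/z)_{L-r}}{(-qDt^2)_{2L-2r+1}}\\
=\sum_{i,j,k,l\ge0}(-1)^kz^{i-j}D^lq^{T_i+T_j+T_k+T_l}U_L(i,j;k,l)U_L(l,k;i,j).
\end{multline}
For $D=0$ this is \eqref{jac}. As $L\to\infty$ the right side tends to $(-qz,-q/z,q,-qD)_\infty$. An unbounded quadruple product extension of Jacobi's identity was given in \cite[\S7]{AAB}.

Next take $A=-B=z$ and $C=1$. Then $N=(1-z^2t^2)(1-z^2D^2t^3)$, and we obtain
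\begin{multline}\label{leb4}
\sum_{r=0}^Lq^{T_r}[t^r]\,(1-z^2D^2t^3)\,
\frac{(qz^2t,-qDt)_{L-r}\,(q^2z^2D^2t^2;q^2)_{L-r}}{(t,Dt)_{L-r+1}\,(-z^2Dt^2)_{2L-2r+2}}\\
=\sum_{i,j,k,l\ge0}(-1)^jz^{i+j}D^lq^{T_i+T_j+T_k+T_l}U_L(i,j;k,l)U_L(l,k;i,j).
\end{multline}
For $D=0$ this is the polynomial analogue of Lebesgue's identity in \cite[\S6]{AB}.

\section{Outlook}

Two questions are left open. For $n\ge5$ we have not proved that the weights $\omega_r^*$ of the chain containing $1$ have nonnegative coefficients, and we know them only through the formula in Theorem~\ref{t2}. We have also used a single bound $L$ throughout, so a four-color counterpart of the triply bounded identity of \cite{BR} remains to be found. Note that the irrationality in Theorem~\ref{t2} concerns the polynomials $Z_L$; it does not exclude key identities of another shape for five colors.

Lemma~\ref{l3} also reveals a symmetry that is not visible on the partitions. Exchanging the parameters $q^{-i}$ and $q^{k+l-L}$ in $\varphi$ shows that, at allowed points,
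\[
p_L(i,j,k,l)=p_{2L-i-k-l}(L-k-l,\;j,\;L-i-l,\;L-i-k).
\]
At $q=1$, $p_{3m}(m,m,m,m)$ is the square of the Ap\'ery number $\sum_r\binom mr^2\binom{m+r}r$. Bijective explanations of this symmetry and of the factorization in \eqref{four} would be of interest.

\section{Appendix}

\subsection*{Proof of \eqref{poly}}
In terms of the $e_r$,
\[
P=1+e_2t+ut^2+vt^3+e_4ut^4+e_2e_4^2t^5+e_4^3t^6,
\]
where $u=e_1e_3-e_4$ and $v=e_1^2e_4+e_3^2-2e_2e_4$. Insert $E(-t)=1-e_1t+e_2t^2-e_3t^3+e_4t^4$ and $E(1)=1+e_1+e_2+e_3+e_4$ in the left side of \eqref{poly}. The coefficients of $t^0,\dots,t^7$ come out as
\[
1,\quad 1+e_2,\quad e_2+u,\quad u+v,\quad v+e_4u,\quad e_4u+e_2e_4^2,\quad e_2e_4^2+e_4^3,\quad e_4^3,
\]
and these are the coefficients of $(1+t)P$.

\subsection*{Proof of \eqref{XR}}
Since $R$ is symmetric in $i$ and $j$, we may assume $i\ne j$. In this proof we write
\begin{gather*}
a=q^{-i},\quad b=q^{-j},\quad c=q^{k+l-L},\quad d=q^{k-L},\quad e=q^{l-L},\quad \Lambda=1-q^{L-i-j},\\
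f(x)=(1-x/d)(1-x/e),\quad g=f(1),\quad F=\frac{f(a)}a,\quad G=\frac{f(b)}b,\quad w=\frac{1-c}{(1-d)(1-e)} .
\end{gather*}
Because $(i,j+1,k,l;L)$ is allowed, $g$ and $\Lambda$ are nonzero and all the sums below are defined. Let $u_s=q^s(a,b,cq)_s/(q,dq,eq)_s$ for $0\le s\le j$, and put
\begin{align*}
\varphi_0&=\varphi_L(i,j),& \alpha&=b\sum_s(1-aq^s)u_s=b(1-a)\varphi_{L-1}(i-1,j),\\
\varphi_1&=\sum_su_s=\varphi_{L-1}(i,j),& \beta&=a\sum_s(1-bq^s)u_s=a(1-b)\varphi_{L-1}(i,j-1).
\end{align*}
From $(a/q)_s-(a)_s=-aq^{-1}(1-q^s)(a)_{s-1}$ and the same formula for $b$, we get
\begin{equation}\label{A1}
\varphi_L(i+1,j)=\varphi_0-w\beta,\qquad \varphi_L(i,j+1)=\varphi_0-w\alpha .
\end{equation}

Let $v_s=q^{-s}(1-aq^s)(1-bq^s)u_s$, so that $v_j=0$, and let $v_{-1}=0$. Then
\[
q^{-s}(1-dq^s)(1-eq^s)u_s-v_{s-1}=(1-d)(1-e)\frac{(a,b,c)_s}{(q,d,e)_s}q^s .
\]
Summing over $s$ gives $(1-d)(1-e)\varphi_0=\sum_s\bigl(a+b-d-e+(de-ab)q^s\bigr)u_s$. This is the first of the two relations
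\begin{equation}\label{A2}
F\beta-G\alpha=(a-b)g\varphi_0,\qquad \alpha-\beta=(b-a)\varphi_1,
\end{equation}
and the second is immediate.

Passing from $(i,j;L)$ to $(i+1,j;L)$, to $(i,j;L-1)$ and to $(i-1,j;L-1)$ multiplies $\rho$ by
\[
\frac{f(a)}{\Lambda(1-q^{i+1})},\qquad
\frac{(1-1/c)f(a)f(b)}{\Lambda g^2},\qquad
\frac{(1-1/a)(1-1/c)f(b)}{g^2},
\]
respectively. Each factor vanishes if the new point is not allowed, so these formulas remain correct for $R$ in that case. The same holds with $i$ and $j$ exchanged. Using \eqref{A1} and $q^L(1-1/c)=-wg$, we find
\[
\frac\Lambda\rho X_1[R]=\frac\Lambda a\varphi_0^2-F(\varphi_0-w\beta)^2
+\frac wg\Bigl(bFG\varphi_1^2-\frac\Lambda{ab}G\alpha^2\Bigr).
\]
The expression for $X_2[R]$ is obtained by $a\leftrightarrow b$, $F\leftrightarrow G$, $\alpha\leftrightarrow\beta$. Now subtract, and use \eqref{A2} together with $\Lambda/(ab)=wg+(G-F)/(a-b)$. The result is
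\begin{multline*}
\frac\Lambda\rho\bigl(X_1[R]-X_2[R]\bigr)\\
=\frac w{g(a-b)}\Bigl\{(F\beta-G\alpha)^2-FG(\alpha-\beta)^2+(G-F)(F\beta^2-G\alpha^2)\Bigr\}.
\end{multline*}
The expression in braces is identically zero, and \eqref{XR} is proved.

\begin{thebibliography}{99}

\bibitem{AAB0} K.~Alladi, G.~E.~Andrews and A.~Berkovich, \emph{A four parameter generalization of G\"ollnitz's (big) partition theorem}, arXiv:math/0005157.

\bibitem{AAB} K.~Alladi, G.~E.~Andrews and A.~Berkovich, \emph{A new four parameter $q$-series identity and its partition implications}, Invent. Math. \textbf{153} (2003), 231--260; arXiv:math/0205055.

\bibitem{AAG} K.~Alladi, G.~E.~Andrews and B.~Gordon, \emph{Generalizations and refinements of a partition theorem of G\"ollnitz}, J. Reine Angew. Math. \textbf{460} (1995), 165--188.

\bibitem{AB0} K.~Alladi and A.~Berkovich, \emph{A double bounded key identity for G\"ollnitz's (big) partition theorem}, arXiv:math/0007001.

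\bibitem{AB} K.~Alladi and A.~Berkovich, \emph{New polynomial analogues of Jacobi's triple product and Lebesgue's identities}, Adv. in Appl. Math. \textbf{32} (2004), 801--824.

\bibitem{BR} A.~Berkovich and A.~Riese, \emph{A computer proof of a polynomial identity implying a partition theorem of G\"ollnitz}, Adv. in Appl. Math. \textbf{28} (2002), 1--16.

\bibitem{Br} D.~M.~Bressoud, \emph{A combinatorial proof of Schur's 1926 partition theorem}, Proc. Amer. Math. Soc. \textbf{79} (1980), 338--340.

\bibitem{GR} G.~Gasper and M.~Rahman, \emph{Basic Hypergeometric Series}, Cambridge University Press, 1990.

\bibitem{ISV} M.~E.~H.~Ismail, D.~Stanton and G.~Viennot, \emph{The combinatorics of $q$-Hermite polynomials and the Askey--Wilson integral}, European J. Combin. \textbf{8} (1987), 379--392.

\bibitem{K1} I.~Konan, \emph{Beyond G\"ollnitz' theorem I: a bijective approach}, arXiv:1909.00364.

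\bibitem{K2} I.~Konan, \emph{Beyond G\"ollnitz' theorem II: arbitrarily many primary colors}, arXiv:1912.06702.

\bibitem{Re} M.~Reineke, \emph{Cohomology of non-commutative Hilbert schemes}, arXiv:math/0306185.

\bibitem{W} S.~O.~Warnaar, \emph{$q$-Hypergeometric proofs of polynomial analogues of the triple product identity, Lebesgue's identity and Euler's pentagonal number theorem}, arXiv:math/0203229.

\end{thebibliography}

\end{document}
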